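\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Well-posedness and strong attractors for the hyperbolic
Cahn--Hilliard equation in three-dimensional bounded domains}}
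\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cahn--Hilliard equation with an inertial term and a cubic
non-linearity in an arbitrary bounded smooth domain of $\R^3$, under
Dirichlet type or no-flux boundary conditions. Neither the inertial
coefficient nor the data are assumed to be small. By means of a bilinear
Strichartz type estimate, we prove that energy solutions are unique and that
strong solutions are global. We then show that the strong solution semigroup
is dissipative, and that energy and strong solutions have the same global
attractor, which is compact and of finite fractal dimension in
$H^2(\Omega)\times L^2(\Omega)$.
\end{abstract}

\section{Introduction}

The subject of this paper is the hyperbolic Cahn--Hilliard equation
\begin{equation}\label{eq}
\begin{cases}
u_{tt}+\gamma u_t+\Delta(\Delta u-f(u))=g,\quad (x,t)\in\Omega\times\R^+,\\
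u|_{t=0}=u_0,\quad u_t|_{t=0}=u_1,
\end{cases}
\end{equation}
in a bounded smooth domain $\Omega\subset\R^3$, with one of the boundary
conditions
\[
\text{(D)}\quad u=\Delta u=0,\qquad\qquad
\text{(N)}\quad \partial_nu=\partial_n\Delta u=0 .
\]
The constant $\gamma>0$ is arbitrary and $g=g(x)$ belongs to $L^2(\Omega)$.
The function $f\in C^3(\R)$ vanishes at the origin and obeys
\begin{align}
&|f''(s)|\le C(1+|s|),\label{f1}\\
&\liminf_{|s|\to\infty}f(s)/s>-\lambda_1,\label{f2}\\
&f'(s)\ge-K,\label{f3}
\end{align}
where $K\ge0$ and $\lambda_1$ is the least positive eigenvalue of $-\Delta$
with the Dirichlet, respectively Neumann, condition. The standard example is
$f(s)=s^3-s$. In case (N) we treat the mass-conserving problem, in which $g$,
$u_0$ and $u_1$ have zero mean. Any other mean value $m$ of $u_0$ is reduced
to this one by passing to $u-m$ and $f(m+\cdot)-f(m)$.

After a rescaling of time, the first two terms of \eqref{eq} become
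$\varepsilon u_{tt}+u_t$ with $\varepsilon=\gamma^{-2}$. In this form the
equation was proposed by Galenko and his collaborators to describe rapid
spinodal decomposition, see \cite{GJ}. Its long-time behaviour is well
understood in one space dimension \cite{Deb,GGMP1,ZM}, and also in three
dimensions if a viscous term $-\Delta u_t$ is added \cite{GGMP2}. Without
viscosity there is no smoothing in finite time, and in dimension two or higher
the energy does not control the $L^\infty$-norm. For planar domains,
Grasselli, Schimperna and Zelik \cite{GSZ1,GSZ2} used the fact that the
embedding $H^1\subset L^\infty$ fails only logarithmically to obtain
well-posedness and smooth attractors for cubic $f$.

Much less is known in three dimensions. Energy solutions exist globally, but,
for lack of a uniqueness theorem, their dynamics has been described by
generalized semiflows \cite{Seg} or trajectory attractors \cite{GSZ2}.
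Grasselli et al.\ \cite{GSSZ} constructed global strong solutions for small
$\varepsilon$ and data bounded in terms of $\varepsilon$, and the smoothness
of the trajectory attractor was shown in \cite{GSZ2}, again for small
$\varepsilon$. Savostianov and Zelik \cite{SZ1,SZ2} treated the
Cahn--Hilliard--Oono variant with sub-quintic $f$ in the whole space, where
the Strichartz estimates for the Schr\"odinger group hold without loss. As far
as we know, in a bounded domain of $\R^3$ the uniqueness of energy solutions,
the global existence of large strong solutions and the finite dimensionality
of the attractor have remained open for general $\varepsilon$, even for
$f(s)=s^3-s$.

The same difficulty is present for the cubic Schr\"odinger equation. On closed
three-dimensional manifolds it was overcome by Burq, G\'erard and Tzvetkov
\cite{BGT} with an endpoint Strichartz estimate. The estimates available in
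general domains \cite{Anton,BSS} lose too many derivatives for their argument.
Planchon \cite{Pl} replaced them by bilinear estimates and proved global
well-posedness with the Dirichlet condition in $H^s_0$ for $1<s\le3$. That
result covers neither the energy space nor the Neumann condition.

Here we answer the three questions above for every $\gamma>0$ and both
boundary conditions. Energy solutions are unique, without any auxiliary
space-time condition (Theorem \ref{weak}). Strong solutions are global
(Theorem \ref{strong}) and generate a dissipative semigroup
(Theorem \ref{diss}). The two classes of solutions share one global attractor,
and it has finite fractal dimension in the strong phase space
(Theorem \ref{main}). Our method does not reach non-linearities that grow
faster than cubically.

The approach to dissipativity is taken from the work of Yan, Tang and Zhong
\cite{YTZ} on the quintic wave equation, which builds on \cite{KSZ}. They use
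the compact attractor in the energy space to split a solution into a regular
part and a part which is small in a critical space-time norm. The critical
term in the equation for $u_t$ can then be absorbed by the damping, and the
quasi-stability method \cite{Chu} completes the argument. Two obstacles arise
for \eqref{eq}. First, a critical space-time estimate has to be found. We
prove a bilinear estimate of Planchon's type for both boundary conditions, and
deduce from it a bound for the linearized equation with only a logarithmic
loss. Secondly, because of this loss, the size of the small part gets
multiplied by the logarithm of the very norm that we want to estimate, so
smallness alone does not suffice. We therefore use compactness to confine
every trajectory to a neighbourhood of the equilibria, apart from a bounded
number of unit time intervals. In that neighbourhood we construct a splitting
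whose small part decays exponentially.

Section 2 fixes the notation and recalls the quasi-stability method. The
space-time estimates are derived in Section 3 and applied to well-posedness in
Section 4. Section 5 is devoted to dissipativity in the strong phase space,
Section 6 to quasi-stability, and Section 7 to the attractor.

\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2$. Let $\cH=L^2(\Omega)$ in case (D), and let $\cH$ be the subspace of
functions with zero mean in case (N). Let $\Pi$ be the orthogonal projection
of $L^2(\Omega)$ onto $\cH$, and let $A$ be the Dirichlet, respectively
Neumann, realization of $-\Delta$ in $\cH$. It is positive and has a compact
inverse. Put $\cH^s=D(A^{s/2})$ and $\|\phi\|_s=\|A^{s/2}\phi\|$; the same
symbols are used for the complexified spaces. The phase spaces are
\[
\E=\cH^1\times\cH^{-1},\qquad \E_1=\cH^2\times\cH,
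\]
and $\xi_u=(u,u_t)$. Constants $C,c>0$ and non-decreasing functions $Q$ may
change from line to line, and may always depend on $\Omega,\gamma,f,g$.

The letters $M,M',N$ stand for numbers in $\{1,2,4,\dots\}$. We use the
spectral projections $P_{\le N}=\mathbf 1_{[0,N^2]}(A)$, $P_{>N}=1-P_{\le N}$
and $P_N=P_{\le N}-P_{\le N/2}$ ($N\ge2$). Agmon's inequality
$\|\phi\|_{L^\infty}^2\le C\|\phi\|_1\|\phi\|_2$ gives
\begin{equation}\label{agmon}
\|P_{\le N}\phi\|_{L^\infty}\le CN^{1/2}\|\phi\|_1,\qquad
\|P_{>N}\phi\|_{L^\infty}\le CN^{-1/2}\|\phi\|_2 .
\end{equation}
By \eqref{f1} and the embedding $\cH^1\subset L^6$,
\begin{equation}\label{fL2}
\|f(u)-f(v)\|\le C(1+\|u\|_1^2+\|v\|_1^2)\|u-v\|_1 .
\end{equation}
Since $f\in C^3$ and $f(0)=0$, the map $u\mapsto\Pi f(u)$ takes $\cH^2$ into
itself and is Lipschitz on its bounded subsets.

\subsection{Schr\"odinger form of the equation}

Put $\cL=i\partial_t-A$, $U(t)=e^{-itA}$ and $g_0=A^{-1}g$. To a real function
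$u$ we attach
\[
z_u=u+iA^{-1}u_t,\qquad\text{so that}\quad
\|z_u\|_1=\|\xi_u\|_\E,\quad\|z_u\|_2=\|\xi_u\|_{\E_1}.
\]
Problem \eqref{eq} is understood as $u_{tt}+\gamma u_t+A(Au+\Pi f(u))=g$. For
$z=z_u$ this is equivalent to
\begin{equation}\label{zeq}
\cL z=\Pi f(u)-g_0+\gamma\im z,\qquad u=\re z .
\end{equation}
For a time interval $I$ we set
\[
[z]_I=\operatorname*{ess\,sup}_{t\in I}\big(\|z(t)\|_1+\|\cL z(t)\|\big).
\]
If $[z]_I<\infty$, then $z$ is continuous in $\cH$, weakly continuous in
$\cH^1$, and given by Duhamel's formula. For solutions of \eqref{zeq},
estimate \eqref{fL2} bounds $[z]_I$ in terms of $\sup_I\|\xi_u\|_\E$ alone.

\subsection{Attractors and quasi-stable systems}

Let $S(t)$ be a continuous semigroup on a Banach space $X$. It is
\emph{dissipative} if it has a bounded absorbing set. It is
\emph{asymptotically compact} if $\{S(t_n)x_n\}$ is precompact whenever
$\{x_n\}$ is bounded and $t_n\to\infty$. These two properties imply the
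existence of a \emph{global attractor}, that is, of a compact set $\cA$ with
$S(t)\cA=\cA$ which attracts every bounded set \cite{Chu,Hale}. It contains
every bounded set $B$ such that $S(t)B=B$ for all $t\ge0$.

\begin{Def}[{\cite[Definition 3.4.1]{Chu}}]\label{defq}
The system $(X,S(t))$ is quasi-stable on $B\subset X$ if one can find $T>0$,
$\theta\in[0,1)$, a Banach space $Z$ with a compact seminorm $n_Z$, and a
Lipschitz map $\mathcal T:B\to Z$ for which
\[
\|S(T)x-S(T)y\|_X\le\theta\|x-y\|_X+n_Z(\mathcal Tx-\mathcal Ty),
\qquad x,y\in B .
\]
\end{Def}

\begin{prop}[{\cite[Proposition 3.4.3 and Theorem 3.4.5]{Chu}, \cite{Hale}}]
\label{abs}
If a dissipative system is quasi-stable on each bounded positively invariant
set, then it has a global attractor, and the fractal dimension of this
attractor in $X$ is finite.
\end{prop}

\section{Strichartz type estimates}

In this section $I$ is a compact interval and
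\[
k(h)=M^3(1+M^2|h|^2)^{-7/2}\quad(h\in\R^3),\qquad \sigma=M+M^2|I| .
\]
Note that $|\nabla k|\le CMk$.

We begin with an interaction Morawetz inequality. Such inequalities originate
in \cite{CKSTT}; the two-particle formulation on manifolds appears in
\cite{HTW}, and bilinear versions in \cite{PV,Pl}. The proof below
differentiates the coefficients only once. This will allow us to remove the
boundary by reflection, as in \cite{Anton,BSS}.

\begin{lemma}\label{mor}
Let $\Gamma(x)$ be a real symmetric $3\times3$ matrix which is bounded,
Lipschitz and uniformly positive definite on $\R^3$. Let $M=M_1\le M_2$, and
let $c_1,c_2\in C^1(I;H^2(\R^3))$ satisfy, for $t\in I$ and $j=1,2$,
\[
\|c_j\|+M_j^{-2}\|c_j\|_{H^2}
+M_j^{-1}\|i\partial_tc_j+\dv(\Gamma\nabla c_j)\|\le1 .
\]
Then $\Psi(t,x,y)=c_1(t,x)c_2(t,y)$ satisfies
\[
\int_I\int_{\R^6}k(x-y)\big(|(\nabla_x-\nabla_y)\Psi|^2+M^2|\Psi|^2\big)
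\le C_\Gamma\,\sigma M_2^2 .
\]
\end{lemma}

\begin{proof}
On $\R^6$ put $\bG=\operatorname{diag}(\Gamma(x),\Gamma(y))$,
$\Delta_\bG=\dv(\bG\nabla\,\cdot\,)$, $\Xi=(i\partial_t+\Delta_\bG)\Psi$ and
$h=x-y$. By interpolation and Hardy's inequality in $x$,
\begin{equation}\label{Psi}
\|\Psi\|\le1,\qquad
\|\nabla\Psi\|+\big\||h|^{-1}\Psi\big\|+\|\Xi\|\le CM_2,\qquad
\|\Psi\|_{H^2}+\big\|\Delta_\bG|\Psi|^2\big\|_{L^1}\le CM_2^2 .
\end{equation}
Let $X$ be a bounded Lipschitz real vector field and
$\cM(t)=\im\int\bar\Psi\,X\cdot\nabla\Psi$. Then
\[
\cM'=\re\int(\Xi-\Delta_\bG\Psi)(2X\cdot\nabla\bar\Psi+\bar\Psi\dv X),
\]
and integration by parts gives
\begin{equation}\label{virial}
\begin{split}
\cM'={}&2\re\int(DX\,\bG\nabla\Psi)\cdot\nabla\bar\Psi
-\frac12\int\dv X\,\Delta_\bG|\Psi|^2\\
&-\int\big((X\cdot\nabla\bG)\nabla\Psi\big)\cdot\nabla\bar\Psi
+\re\int\Xi\,(2X\cdot\nabla\bar\Psi+\bar\Psi\dv X).
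\end{split}
\end{equation}
We choose
\[
r=\big(\Gamma(y)^{-1}h\cdot h+M^{-2}\big)^{1/2},\qquad X=r^{-1}(h,-h),
\]
and put
\[
B=r^{-1}\Gamma(y)-r^{-3}hh^{T},\qquad b(r)=4r^{-1}+2M^{-2}r^{-3}.
\]
By the Cauchy--Schwarz inequality, $B\ge M^{-2}r^{-3}\Gamma(y)$. The
derivative of $\Gamma(y)^{-1}$ contributes $O(r)$ to $\nabla r$, and
$\Gamma(x)-\Gamma(y)=O(r)$. Hence, almost everywhere and uniformly in $M$,
\begin{gather*}
DX\,\bG=\begin{pmatrix}B&-B\\-B&B\end{pmatrix}+O(1),\qquad
\dv X=b(r)+O(1),\\
\bG\nabla r=X+O(r),\qquad X\cdot\nabla r=2(1-M^{-2}r^{-2})+O(r).
\end{gather*}
Since $r\ge M^{-1}$, we have $b=O(r^{-1})$, $b'=O(r^{-2})$ and
$b''=O(r^{-3})$. Therefore $\bG\nabla(b(r))=b'(r)X+O(r^{-1})$ and
\[
\dv(b'(r)X)=b'b+2b''(1-M^{-2}r^{-2})+O(r^{-2})=-60M^{-4}r^{-7}+O(r^{-2}).
\]
We use these formulas one after another, and bound the errors by \eqref{Psi}:
\begin{align*}
-\frac12\int\dv X\,\Delta_\bG|\Psi|^2
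&=\frac12\int\bG\nabla(b(r))\cdot\nabla|\Psi|^2+O(M_2^2)\\
&=\frac12\int b'(r)X\cdot\nabla|\Psi|^2+O(M_2^2)
=30M^{-4}\int r^{-7}|\Psi|^2+O(M_2^2).
\end{align*}
The second line of \eqref{virial} is also $O(M_2^2)$. As
$M^{-4}r^{-7}\ge ck(h)$ and $r^{-3}\ge ck(h)$, we arrive at
\[
c\int k(h)\big(M^{-2}|(\nabla_x-\nabla_y)\Psi|^2+|\Psi|^2\big)
\le\cM'+CM_2^2 .
\]
It remains to integrate over $I$ and use $|\cM|\le CM_2\le CM_2^2/M$.
\end{proof}

In case (D), the next proposition is close to the bilinear estimates of
\cite{Pl}. The dependence on $|I|$ will be important, as will the fact that
$\phi$ is not localized in frequency.

\begin{prop}\label{bil}
If $\psi,\phi\in\cH$ and $\psi=P_{\le M}\psi$, then
\[
\|U(t)\psi\cdot U(t)\phi\|_{L^2(I\times\Omega)}^2
\le C(M+M^2|I|)\|\psi\|^2\|\phi\|^2 .
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Reflection.} Let $M'\ge M$, $c_1=U(t)\chi_1$ and
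$c_2=U(t)\chi_2$, where $\chi_1=P_{\le M}\chi_1$, $\chi_2=P_{\le M'}\chi_2$
and $\|\chi_j\|\le1$. These functions are smooth up to the boundary. Write
\[
\{\alpha,\beta\}=\int_I\int_\Omega\int_\Omega
k(x-y)|\alpha(t,x)|^2|\beta(t,y)|^2\,dx\,dy\,dt .
\]
We claim that
\begin{equation}\label{two}
M^2\{c_1,c_2\}\le C\sigma M'^2,\qquad
\{c_1,\nabla c_2\}\le C\sigma M'^2+C\{\nabla c_1,c_2\}.
\end{equation}
Cover $\overline\Omega$ by finitely many relatively open sets $O_\nu$, each
compactly contained in an interior Cartesian chart or in a chart of boundary
normal coordinates. In a chart of the second kind, $\Omega=\{x_3>0\}$ and
$\Delta=\dv(\Gamma\nabla\,\cdot\,)$ modulo first order terms, with
$\Gamma^{13}=\Gamma^{23}=0$. Extend $\Gamma$ evenly in $x_3$. Extend $c_j$
oddly in case (D) and evenly in case (N). Then $\Gamma$ is Lipschitz, $c_j$ is
in $H^2$, and $|i\partial_tc_j+\dv(\Gamma\nabla c_j)|\le C|\nabla c_j|$. In
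either kind of chart, multiply $c_j$ by a cut-off equal to $1$ on $O_\nu$, and
extend $\Gamma$ from the support of the cut-off to $\R^3$. By elliptic
regularity, the hypotheses of Lemma \ref{mor} hold with $M_2=M'$, up to a
fixed factor.

Restrict the integral in that lemma to $O_\nu\times O_\nu$ and use the
triangle inequality. Since the charts are bi-Lipschitz, this bounds the
contribution of $O_\nu\times O_\nu$ to the left-hand sides of \eqref{two} as
claimed. Outside $\bigcup_\nu O_\nu\times O_\nu$ we have $|x-y|\ge c$, so
$k\le C$ and the contribution is at most $C|I|M'^2$. This proves \eqref{two}.

Multiply $Ac_1$ by $k(x-y)\bar c_1(x)$ and integrate by parts in $x$. There is
no boundary term, and $|\nabla k|\le CMk$ gives
\[
\{\nabla c_1,c_2\}\le CM^2\big(\{c_1,c_2\}+\{M^{-2}Ac_1,c_2\}\big).
\]
The function $M^{-2}Ac_1$ satisfies the same assumptions as $c_1$. Hence
\begin{equation}\label{three}
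\{c_1,\nabla c_2\}+M^2\{c_1,c_2\}\le C\sigma M'^2 .
\end{equation}

\textbf{Step 2.} \emph{Summation.} We may assume that $\|\psi\|=1$ and that
$\phi$ is a finite sum of eigenfunctions. Put
\[
\mu(t,y)=\int_\Omega k(x-y)
\big(|U(t)\psi|^2+|M^{-2}AU(t)\psi|^2\big)(x)\,dx .
\]
Then $|\nabla\mu|\le CM\mu$. The local $H^2$ estimate for the Dirichlet or
Neumann problem and the embedding $H^2\subset L^\infty$, rescaled to
$\Omega\cap B(y,1/M)$, give $|U(t)\psi(y)|^2\le C\mu(t,y)$. By \eqref{three},
\begin{equation}\label{four}
\int_I\int_\Omega\mu\big(|\nabla U(t)\chi|^2+M^2|U(t)\chi|^2\big)
\le C\sigma M'^2\|\chi\|^2\qquad\text{if }\chi=P_{\le M'}\chi,\ M'\ge M .
\end{equation}
Let $\phi_0=P_{\le M}\phi$ and $\phi_j=P_{2^jM}\phi$ for $j\ge1$. For
$j\ge l$ put $\alpha=U(t)(A+M^2)^{-1}\phi_j$ and $\beta=U(t)\phi_l$. Then
\[
\int_\Omega\mu\,U(t)\phi_j\,\overline{U(t)\phi_l}
=\int_\Omega\big(\mu\nabla\alpha\cdot\nabla\bar\beta
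+\bar\beta\,\nabla\mu\cdot\nabla\alpha+M^2\mu\,\alpha\bar\beta\big).
\]
Apply \eqref{four} to $\alpha$ with $M'=2^jM$ and to $\beta$ with $M'=2^lM$.
Since $\|\alpha\|\le C(2^jM)^{-2}\|\phi_j\|$, the integral of this expression
over $I$ has modulus at most $C\sigma2^{l-j}\|\phi_j\|\|\phi_l\|$. Summing
over $j$ and $l$, we get
$\int_I\int_\Omega\mu|U(t)\phi|^2\le C\sigma\|\phi\|^2$, and the result
follows.
\end{proof}

We pass from free waves to functions with $[z]_I<\infty$ by cutting time into
intervals of length comparable to the inverse frequency, as in \cite{BGT}.

\begin{lemma}\label{trans}
Let $|I|\le1$, $[z]_I\le R$ and $N\ge2$. Then, for all $\phi\in\cH$,
\begin{align}
\|P_{\le N}z\cdot U(t)\phi\|^2_{L^2(I\times\Omega)}
&\le CR^2\big(|I|\log N+|I|^{1/2}\big)\|\phi\|^2,\label{log}\\
\|P_{>N}z\|_{L^6(I\times\Omega)}&\le CRN^{-1/6}.\label{tail}
\end{align}
\end{lemma}

\begin{proof}
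Let $\|\phi\|=1$, $\tau=|I|$ and $z_M=P_Mz$ for $M\ge2$. Let $I'\subset I$
have length at most $1/M$, and put
$D=\min_{I'}\|z_M\|+\|\cL z_M\|_{L^1(I';L^2)}$. Proposition \ref{bil} (used
also with equal factors), Duhamel's formula and Minkowski's inequality give
\begin{equation}\label{short}
\|z_MU(t)\phi\|_{L^2(I'\times\Omega)}\le CM^{1/2}D,\qquad
\|z_M\|_{L^4(I'\times\Omega)}\le CM^{1/4}D .
\end{equation}
Moreover $D\le CR/M$, and
\begin{equation}\label{D}
MD^2\le C\int_{I'}\big(\|z_M\|_1^2+\|\cL z_M\|^2\big)dt
\qquad\text{if }|I'|\ge\frac1{2M}.
\end{equation}

We divide the frequencies $M\le N$ in $P_{\le N}z$ into three groups. By
\eqref{agmon}, those with $M\le\tau^{-1/2}$ together contribute at most
$CR\tau^{1/4}$ to the $L^2$-norm in \eqref{log}. For
$\tau^{-1/2}<M\le\tau^{-1}$ we take $I'=I$ and get
$CR\sum M^{-1/2}\le CR\tau^{1/4}$. For $M>\tau^{-1}$ we split $I$ into
intervals with lengths in $[\frac1{2M},\frac1M]$. By \eqref{short} and
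\eqref{D},
\[
\|z_MU(t)\phi\|_{L^2(I\times\Omega)}^2
\le C\int_I\big(\|z_M\|_1^2+\|\cL z_M\|^2\big)dt .
\]
The sum of the right-hand sides over $M$ is at most $CR^2\tau$, and there are
at most $C\log N$ terms. The Cauchy--Schwarz inequality now gives \eqref{log}.

Finally, splitting $I$ into $M$ equal parts, we obtain
$\|z_M\|_{L^4(I\times\Omega)}^4\le CR^4M^{-2}$ from \eqref{short}. Since
$\|z_M\|_{L^\infty}^2\le CR^2M$, it follows that
$\|z_M\|_{L^6(I\times\Omega)}\le CRM^{-1/6}$. Summation over $M>N$ proves
\eqref{tail}.
\end{proof}

The following estimate for the linearized equation is our substitute for a
critical Strichartz estimate.

\begin{prop}\label{lin}
Let $J=[s,s+T]$ with $T\le1$, let $[z_1]_J,[z_2]_J\le R$ and $N\ge2$, and put
$a=|P_{\le N}z_1|+|P_{\le N}z_2|$. Suppose that $\zeta\in C(J;\cH)$ satisfies
\[
\cL\zeta=\Pi(\Theta+G),\qquad|\Theta|\le b(1+a^2)|\zeta|,\qquad
G\in L^1(J;L^2).
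\]
Then, with constants depending only on $\Omega$ and $b$,
\begin{equation}\label{grow}
\max_J\|\zeta\|\le Ce^{CR^4}N^{CR^2T}
\big(\|\zeta(s)\|+\|G\|_{L^1(J;L^2)}\big).
\end{equation}
If moreover $G=0$ and $R^2\log N\le c$, then
\begin{equation}\label{small}
\|a\zeta\|_{L^2(J\times\Omega)}^2\le CR^2\log N\,\max_J\|\zeta\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $I=[t_0,t_0+\tau]\subset J$ and $m=R^2(\tau\log N+\tau^{1/2})$. For
$I'\subset I$, define $T_{I'}:\cH\to L^2(I'\times\Omega)$ by
$T_{I'}\phi=aU(t)\phi$. By \eqref{log},
\[
\|T_{I'}\|^2\le Cm\,(|I'|/\tau)^{1/2}.
\]
Consider on $L^2(I\times\Omega)$ the retarded operator
\[
(\mathcal D\varphi)(t)
=a(t)\int_{t_0}^tU(t-t')\Pi\big(a(t')\varphi(t')\big)dt' .
\]
Up to a null set, $\{(t,t')\in I^2:t'<t\}$ is the disjoint union of the
squares $I'_+\times I'_-$, where $I'$ runs over the dyadic subintervals of $I$
and $I'_-,I'_+$ are its left and right halves (compare \cite{CK}). Since $a$
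is bounded, $\mathcal D=\sum_{I'}T_{I'_+}T_{I'_-}^*$ in the weak operator
topology. The terms with $|I'|=2^{-j}\tau$ act on disjoint time intervals, so
their sum has norm at most $Cm2^{-j/2}$. Thus $\|\mathcal D\|\le Cm$.

Write $\Theta=a\Theta_1+\Theta_2$ with $|\Theta_1|\le ba|\zeta|$ and
$|\Theta_2|\le b|\zeta|$. Put
\[
X=\max_I\|\zeta\|,\qquad W=\|a\zeta\|_{L^2(I\times\Omega)},\qquad
D=\|\zeta(t_0)\|+\|G\|_{L^1(I;L^2)}+b\tau X .
\]
These quantities are finite, and Duhamel's formula gives
\[
W\le Cm^{1/2}D+CmW,\qquad X\le D+Cm^{1/2}W .
\]
If $m$ is small enough, then $W\le Cm^{1/2}D$ and $X\le2D$. For $I=J$ this
proves \eqref{small}. If in addition $b\tau\le\frac14$, then
$X\le4(\|\zeta(t_0)\|+\|G\|_{L^1(I;L^2)})$. Both smallness conditions hold
when $J$ is divided into $n$ equal parts, for a suitable
$n\le C(1+R^4+R^2T\log N)$. Iteration gives \eqref{grow}.
\end{proof}

\section{Well-posedness}

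\begin{Def}
A function $u$ is an energy solution of \eqref{eq} on an interval $J$ if
$\xi_u\in L^\infty(I;\E)$ for every compact $I\subset J$ and $z_u$ satisfies
\eqref{zeq} in the sense of $\cH^{-1}$-valued distributions. It is a strong
solution if, in addition, $z_u\in C(J;\cH^2)\cap C^1(J;\cH)$.
\end{Def}

With $F(s)=\int_0^sf(\tau)\,d\tau$, the energy is
\[
E(\xi_u)=\frac12\|\xi_u\|_\E^2+\int_\Omega F(u)\,dx-(g_0,u).
\]
By \eqref{f1} and \eqref{f2},
$c\|\xi\|_\E^2-C\le E(\xi)\le C(1+\|\xi\|_\E^4)$. Testing the equation with
$A^{-1}u$ shows that every energy solution satisfies
\begin{equation}\label{cross}
\frac d{dt}(A^{-1}u_t,u)
=\|u_t\|_{-1}^2-\gamma(A^{-1}u_t,u)-\|u\|_1^2-(f(u),u)+(g_0,u).
\end{equation}

\begin{thm}\label{weak}
Assume \eqref{f1}--\eqref{f3}. For every $\xi_0\in\E$ there is an energy
solution $u$ on $\R$ with $\xi_u(0)=\xi_0$, and it is unique on every interval
containing $0$. The map $(t,\xi_0)\mapsto S(t)\xi_0:=\xi_u(t)$ is continuous
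from $\R\times\E$ to $\E$, and
\begin{equation}\label{energy}
E(\xi_u(t))+\gamma\int_s^t\|u_t\|_{-1}^2\,d\tau=E(\xi_u(s)),\qquad s,t\in\R .
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{Existence.} The Galerkin approximations in the
eigenbasis of $A$ satisfy \eqref{energy}. They are therefore bounded in $\E$
for $t\ge0$ and, by Gronwall's inequality, on bounded intervals of negative
times. The corresponding functions $z_n$ have time derivatives locally bounded
in $\cH^{-1}$. Along a subsequence they converge in $L^4(\Omega)$, locally
uniformly in $t$, and weakly in $\cH^1$ for each $t$. The limit is an energy
solution.

\textbf{Step 2.} \emph{Uniqueness.} We use an argument of Yudovich type
\cite{Yud}. Let $z_1,z_2$ correspond to two solutions $u^1,u^2$ on $J=[0,T]$,
$T\le1$, with the same data and with $[z_j]_J\le R$. Put $\zeta=z_1-z_2$ and
define $a$ as in Proposition \ref{lin}. By \eqref{f1},
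\[
|f(u^1)-f(u^2)+\gamma\im\zeta|
\le C(1+a^2)|\zeta|+C\big(|P_{>N}z_1|^2+|P_{>N}z_2|^2\big)|\zeta| .
\]
By \eqref{tail} and H\"older's inequality, the last term has norm at most
$CR^3N^{-1/3}$ in $L^1(J;L^2)$. Hence \eqref{grow} gives
\[
\max_J\|\zeta\|\le C_RN^{CR^2T-1/3}.
\]
If $CR^2T\le\frac16$, we let $N\to\infty$ and find $\zeta=0$. Iteration proves
forward uniqueness. The substitution $z(t)\mapsto\overline{z(-t)}$ changes
only the sign of $\gamma$, which played no role, so backward uniqueness holds
too.

Together with the compactness argument of Step 1, uniqueness shows that
\begin{equation}\label{wc}
\xi_n\rightharpoonup\xi\ \text{in }\E,\quad t_n\to t
\qquad\Longrightarrow\qquad S(t_n)\xi_n\rightharpoonup S(t)\xi\ \text{in }\E .
\end{equation}

\textbf{Step 3.} \emph{Energy equality and continuity.} Put
\[
\cI(\xi_u)=E(\xi_u)+\frac\gamma2(A^{-1}u_t,u),\qquad
\cK(\xi_u)=\gamma\int_\Omega F(u)\,dx-\frac\gamma2(f(u)+g_0,u).
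\]
As $\cH^1$ is compactly embedded in $L^4$, the functionals $\cK$ and
$\cI-\frac12\|\cdot\|_\E^2$ are sequentially weakly continuous on $\E$. By
\eqref{cross} and \eqref{energy}, the Galerkin approximations satisfy
\begin{equation}\label{ball}
e^{\gamma t}\cI(\xi_u(t))
=e^{\gamma s}\cI(\xi_u(s))+\int_s^te^{\gamma\tau}\cK(\xi_u(\tau))\,d\tau .
\end{equation}
Given a solution $u$, start these approximations at time $s$ from the
projections of $\xi_u(s)$. By uniqueness they converge to $u$. Thus $u$
satisfies \eqref{ball} with ``$\le$'' for all $s,t\in\R$, in either order.
Exchanging $s$ and $t$, we obtain equality. Now \eqref{energy} follows from
\eqref{ball} and \eqref{cross}.

If $\xi_n\to\xi$ in $\E$ and $t_n\to t$, then \eqref{wc} and \eqref{ball} give
$\cI(S(t_n)\xi_n)\to\cI(S(t)\xi)$. So the norms converge, and
$S(t_n)\xi_n\to S(t)\xi$ strongly.
\end{proof}

For a strong solution, $z=z_u$ and $\zeta=\partial_tz$ satisfy
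\begin{equation}\label{zeta}
\cL\zeta=\Pi\big(f'(u)\re\zeta\big)+\gamma\im\zeta,\qquad
\big|\,\|z\|_2-\|\zeta\|\,\big|\le\|\cL z\|\le Q(\|z\|_1).
\end{equation}

\begin{thm}\label{strong}
Assume \eqref{f1}--\eqref{f3}. If $\xi_0\in\E_1$, then $u$ is a strong
solution on $\R^+$, and
\begin{equation}\label{dexp}
\log\big(2+\|\xi_u(t)\|_{\E_1}\big)
\le Ce^{Ct}\log\big(2+\|\xi_0\|_{\E_1}\big),\qquad t\ge0,
\end{equation}
where $C$ depends only on a bound for $\|\xi_0\|_\E$. For each $T>0$, the map
$\xi_0\mapsto z_u$ is Lipschitz from bounded subsets of $\E_1$ into
$C([0,T];\cH^2)\cap C^1([0,T];\cH)$.
\end{thm}

\begin{proof}
The right-hand side of \eqref{zeq} is Lipschitz on bounded subsets of $\cH^2$.
So a strong solution exists for as long as $\|z\|_2$ stays bounded, and it
coincides with $u$. By \eqref{energy}, $[z]_{\R^+}\le R=Q(\|\xi_0\|_\E)$.

We estimate $\|z\|_2$ in the manner of Brezis and Gallou\"et \cite{BG}. Let
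$J=[s,s+T]$, $T\le1$, lie in the interval of existence. Put
$Y=2+\max_J\|z\|_2$ and take $N\in[Y^2,2Y^2)$. Then
$\|P_{>N}z\|_{L^\infty}\le C$ by \eqref{agmon}, so
$|f'(u)|\le C(1+|P_{\le N}z|^2)$ on $J\times\Omega$. From \eqref{zeta} and
\eqref{grow} we get
\[
Y\le C_RY^{CR^2T}\big(2+\|z(s)\|_2\big).
\]
If $CR^2T\le\frac12$, then $Y\le C_R(2+\|z(s)\|_2)^2$. The admissible $T$
depends only on $R$, so iteration excludes blow-up and gives \eqref{dexp}. The
Lipschitz dependence follows from Duhamel's formula in $\cH^2$, Gronwall's
inequality and \eqref{zeq}.
\end{proof}

\begin{remark}
The uniqueness argument and the proof of Theorem \ref{strong} apply equally to
$iz_t+\Delta z=|z|^2z$. For the Neumann condition one takes $A=1-\Delta$ on
all of $L^2(\Omega)$, which adds only harmless terms of order zero in
Section 3. Thus, under either boundary condition, solutions of this equation
in $L^\infty_tH^1_x$ are unique, and solutions with data in $D(A)$ remain in
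$D(A)$ for all time.
\end{remark}

\section{Dissipation}

The bound \eqref{dexp} grows with time, and our aim now is to replace it by a
dissipative one. As in \cite{YTZ}, the starting point is compactness in the
energy space, which we obtain by Ball's energy method \cite{Ball}.

\begin{lemma}\label{A0}
The system $(\E,S(t))$ has a bounded, positively invariant absorbing set
$\cB_0$ and a global attractor $\cA_0\subset\cB_0$.
\end{lemma}

\begin{proof}
Let $E_\epsilon=E+\epsilon(A^{-1}u_t,u)$ with $\epsilon>0$ small. It has the
same two-sided bounds as $E$. By \eqref{f2}, \eqref{cross} and \eqref{energy},
$\frac d{dt}E_\epsilon\le-c\|\xi_u\|_\E^2+C$. Hence
$\frac d{dt}E_\epsilon\le-1$ whenever $E_\epsilon$ is large, and a sublevel
set of $E_\epsilon$ can be taken as $\cB_0$.

Let $\xi_n\in\cB_0$ and $t_n\to\infty$. Along a subsequence,
$S(t_n-j)\xi_n\rightharpoonup\eta_j$ for each integer $j\ge0$, and
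$S(j)\eta_j=\eta_0$ by \eqref{wc}. Apply \eqref{ball} on $[0,j]$ to the
solutions starting from $S(t_n-j)\xi_n$ and from $\eta_j$. The integral terms
converge, so
\[
\limsup_{n\to\infty}\cI(S(t_n)\xi_n)\le\cI(\eta_0)+Ce^{-\gamma j}.
\]
Letting $j\to\infty$, we get $\limsup\|S(t_n)\xi_n\|_\E\le\|\eta_0\|_\E$.
Thus $S(t_n)\xi_n\to\eta_0$ strongly, and the system is asymptotically
compact.
\end{proof}

The next lemma says that a regular potential does not destroy the damping,
modulo a weaker norm.

\begin{lemma}\label{damp}
Let $J=[s,s']$. Let $V\in C(J;W^{1,6})\cap C^1(J;L^2)$ and $G\in C(J;L^2)$ be
real, with $\|V\|_{W^{1,6}}+\|V_t\|\le\Lambda$. Let
$\zeta=p+i\eta\in C(J;\cH)$, with $p,\eta$ real, satisfy
\[
\cL\zeta=\Pi(Vp+G)+\gamma\eta,\qquad
|(G,2\eta+\gamma A^{-1}p)|\le\frac\gamma4\|\zeta\|^2+l(t),
\]
where $0\le l\in L^1(J)$. Then, for $t\in J$,
\[
\|\zeta(t)\|^2\le3e^{-\gamma(t-s)/2}\|\zeta(s)\|^2
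+C_\Lambda\max_{[s,t]}\|p\|_{-1}^2
+2\int_s^te^{-\gamma(t-\tau)/2}\,l(\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
Put $q=A^{-1}p$. Then $q\in C(J;\cH^2)\cap C^1(J;\cH)$ and $q_t=\eta$. We have
\begin{align*}
\tfrac d{dt}\|\zeta\|^2&=-2(Vp+G+\gamma\eta,\eta),\\
\tfrac d{dt}(\eta,q)&=\|\eta\|^2-\|p\|^2-(Vp+G+\gamma\eta,q),\\
\tfrac d{dt}(V,|\nabla q|^2)
&=(V_t,|\nabla q|^2)+2(Vp-\nabla V\cdot\nabla q,\eta).
\end{align*}
The last identity is obtained by integrating by parts in the difference
quotient. Consequently, $\Phi=\|\zeta\|^2+(V,|\nabla q|^2)+\gamma(\eta,q)$
satisfies
\[
\Phi'+\gamma\|\zeta\|^2=\rho-(G,2\eta+\gamma q),\qquad
\rho=(V_t,|\nabla q|^2)-2(\nabla V\cdot\nabla q,\eta)
-\gamma(Vp+\gamma\eta,q).
\]
By H\"older's inequality and
$\|\nabla q\|_{L^4}\le C\|p\|_{-1}^{1/4}\|p\|^{3/4}$, for every $\epsilon>0$,
\[
|\rho|+\big|\Phi-\|\zeta\|^2\big|\le C_\Lambda\|\zeta\|\,\|\nabla q\|_{L^4}
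\le\epsilon\|\zeta\|^2+C_{\Lambda,\epsilon}\|p\|_{-1}^2 .
\]
For small $\epsilon\le\frac12$ this gives
$\Phi'+\frac\gamma2\Phi\le C_\Lambda\|p\|_{-1}^2+l$. Integrating, and
comparing $\Phi$ with $\|\zeta\|^2$ once more, we obtain the assertion.
\end{proof}

Let $\cR=\{(e,0)\in\E:Ae+\Pi f(e)=g_0\}$ be the set of equilibria. It is
contained in $\cB_0$, so it is bounded in $\E_1$ by \eqref{fL2}. Near $\cR$ we
split a solution into a regular part $v$ and a small part $w$. The auxiliary
equation for $v$ is of the type used in \cite{Zel,GSZ2,KSZ}.

\begin{lemma}\label{split}
There are $\delta_0,\beta,R_1>0$ with the following property. If $u$ is an
energy solution and
\begin{equation}\label{quiet}
\dist_\E(\xi_u(t),\cR)<\delta_0\qquad\text{for all }t\in J=[s,s'],
\end{equation}
then $u=v+w$ on $J$, where $z_v\in C(J;\cH^2)\cap C^1(J;\cH)$ and
\[
\|z_v(t)\|_2\le R_1,\qquad\|z_w(t)\|_1+\|\cL z_w(t)\|\le e^{-\beta(t-s)}.
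\]
\end{lemma}

\begin{proof}
Choose $(e,0)\in\cR$ with $\|z_u(s)-e\|_1<\delta_0\le1$. Let $z_v$ be the
maximal $\cH^2$-solution of
\begin{equation}\label{veq}
\cL z_v=\Pi f(v)-g_0+\gamma\im z_v+K^2A^{-1}(v-u),\qquad
v=\re z_v,\quad z_v(s)=e .
\end{equation}
It exists because $A^{-1}u\in C(J;\cH^3)$. The difference $w=u-v$ solves
\begin{equation}\label{weq}
\cL z_w=\Pi(f(u)-f(v))+\gamma\im z_w+K^2A^{-1}w .
\end{equation}
Since $e$ is an equilibrium, $\|\partial_tz_v(s)\|\le C\delta_0$. We argue by
continuity. Let $\kappa\in(0,1]$, and suppose that on some interval $[s,t_*]$
\begin{equation}\label{boot}
\|z_w\|_1\le1,\qquad\|\partial_tz_v\|\le\kappa .
\end{equation}
The constants below do not depend on $\kappa$, $\delta_0$ or $t_*$. By
\eqref{quiet} and \eqref{boot}, $z_u$ and $z_v$ are bounded in $\cH^1$. Then
\eqref{veq} gives $\|z_v\|_2\le R_1$, and \eqref{weq} gives
$\|\cL z_w\|\le C\|z_w\|_1$.

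Consider the relative energy
\[
W=\frac12\|z_w\|_1^2+\frac{K^2}2\|w\|_{-1}^2
+\int_\Omega\big(F(u)-F(v)-f(v)w\big)dx .
\]
From \eqref{f1}, \eqref{f3} and
$K\|w\|^2\le\frac12\|w\|_1^2+\frac{K^2}2\|w\|_{-1}^2$ we get
$\frac14\|z_w\|_1^2\le W\le C\|z_w\|_1^2$. Furthermore,
\begin{equation}\label{rel}
W'=-\gamma\|w_t\|_{-1}^2+\big(f(u)-f(v)-f'(v)w,\,v_t\big).
\end{equation}
To justify this, expand $\|z_u-z_v\|_1^2$. The sum
$\frac12\|z_u\|_1^2+\int F(u)$ is differentiated by \eqref{energy}. The term
$\re(z_u,Az_v)$ has derivative $-(\cL z_u,v_t)-\langle u_t,\cL z_v\rangle$,
because $U(-t)z_u\in C^1(\cH)$ and $U(-t)z_v\in C^1(\cH^2)$. The remaining
terms can be differentiated directly.

The last term of \eqref{rel} is at most
$C\|1+|u|+|v|\|_{L^6}\|w\|_{L^6}^2\|v_t\|\le C\kappa\|w\|_1^2$. Testing
\eqref{weq} with $w$ and using \eqref{f3}, we also have
\[
\frac d{dt}(A^{-1}w_t,w)\le C\|w_t\|_{-1}^2-\frac14\|w\|_1^2 .
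\]
So, for a small fixed $\epsilon>0$, the function $W+\epsilon(A^{-1}w_t,w)$ is
comparable to $\|z_w\|_1^2$, and its derivative is at most
$-(c-C\kappa)\|z_w\|_1^2$. We fix $\kappa\le c/(2C)$ and obtain, with some
$\beta>0$,
\begin{equation}\label{wdec}
\|z_w(t)\|_1\le C\delta_0e^{-\beta(t-s)} .
\end{equation}

By \eqref{quiet} and \eqref{wdec},
$\|v_t\|_{-1}\le\|u_t\|_{-1}+\|w_t\|_{-1}\le C\delta_0$. Differentiate
\eqref{veq} in time and apply Lemma \ref{damp} with $\zeta=\partial_tz_v$,
$p=v_t$, $V=f'(v)$, $G=-K^2A^{-1}w_t$ and $l=C\delta_0^2$. Here $\Lambda$
depends only on $R_1$, so $\|\partial_tz_v\|\le C\delta_0$. For small
$\delta_0$, this and \eqref{wdec} strictly improve \eqref{boot}. Hence $v$
exists and all the estimates hold on the whole of $J$. A further decrease of
$\delta_0$ gives the stated bound for $z_w$.
\end{proof}

From now on $\delta_0$ is fixed, and an interval on which \eqref{quiet} holds
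is called \emph{quiet} for $u$. The compactness of $\cA_0$ shows that most
intervals are quiet.

\begin{lemma}\label{count}
There is an integer $m_0$ such that, whenever $\xi_u(0)\in\cB_0$, at most
$m_0$ of the intervals $[n,n+1]$, $n=0,1,\dots$, are not quiet for $u$.
\end{lemma}

\begin{proof}
We claim that there are $n_*$ and $\kappa>0$, independent of $u$, such that
$[n,n+1]$ is quiet if $n\ge n_*$ and $E(\xi_u(n))-E(\xi_u(n+1))\le\kappa$.
Otherwise there are $n_j\to\infty$, $\xi_j\in S(n_j)\cB_0$ and $t_j\in[0,1]$
with
\[
E(\xi_j)-E(S(1)\xi_j)\to0,\qquad\dist_\E(S(t_j)\xi_j,\cR)\ge\delta_0 .
\]
Since $\cA_0$ is compact and attracts $\cB_0$, a subsequence of $\xi_j$
converges in $\E$ to some $\xi_*$. Then $E(S(1)\xi_*)=E(\xi_*)$, so
$\xi_*\in\cR$ by \eqref{energy}. By Theorem \ref{weak},
$S(t_j)\xi_j\to\xi_*$ along this subsequence, which is a contradiction.

The lemma follows from the claim, because $E$ is non-increasing along
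trajectories and bounded on $\cB_0$.
\end{proof}

\begin{prop}\label{qd}
There are $R_2>0$ and a non-decreasing function $Q_0$ such that, if $u$ is a
strong solution and $[s,s+\ell]$ is a quiet interval of integer length, then
\[
\|\xi_u(t)\|_{\E_1}\le Q_0(\|\xi_u(s)\|_{\E_1})\,e^{-\gamma(t-s)/8}+R_2,
\qquad t\in[s,s+\ell].
\]
\end{prop}

\begin{proof}
Let $s=0$, $z=z_u$, $\zeta=\partial_tz=p+i\eta$ and $y=\|z(0)\|_2$. On a quiet
interval $\|z\|_1\le C$, so $\|z\|_2$ and $\|\zeta\|$ differ by at most $C$.
Write $u=v+w$ as in Lemma \ref{split}. For $0\le n<\ell$ put
\[
J_n=[n,n+1],\qquad Y_n=2+\max_{J_n}\|z\|_2,\qquad
N_n\in[Y_n^4,2Y_n^4),\qquad a_n=|P_{\le N_n}z_w| .
\]
Since $\|z_w\|_2\le CY_n$ on $J_n$, Lemma \ref{split} and \eqref{agmon} give
\begin{equation}\label{an}
[z_w]_{J_n}\le e^{-\beta n},\qquad|w|\le a_n+CY_n^{-1},\qquad
|f'(u)|\le C(1+a_n^2)\quad\text{on }J_n\times\Omega .
\end{equation}

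\textbf{Step 1.} \emph{At most exponential growth.} Apply \eqref{grow} to
\eqref{zeta} on $J_n$, with $z_1=z_w$, $z_2=0$ and $R=e^{-\beta n}$. This
gives
\[
Y_n\le C\,Y_n^{C_1e^{-2\beta n}}\,Y_{n-1},\qquad n\ge1 .
\]
Fix $n_0\ge1$ with $C_1e^{-2\beta n_0}\le\frac12$. For $n<n_0$ we have
$Y_n\le Q(y)$ by \eqref{dexp}. For $n\ge n_0$,
\[
\log Y_n\le(1+2C_1e^{-2\beta n})(\log Y_{n-1}+C).
\]
The product of the factors $1+2C_1e^{-2\beta n}$ converges. Hence
\begin{equation}\label{expo}
\log Y_n\le Q(y)+Cn,\qquad0\le n<\ell .
\end{equation}

\textbf{Step 2.} \emph{Absorption of the critical term.} Let $\kappa>0$ be a
small constant, independent of $u$, to be fixed below. By \eqref{expo}, there
is an integer $n_1=n_1(y)$, non-decreasing in $y$, such that
$e^{-2\beta n}\log N_n\le\kappa$ for $n_1\le n<\ell$. Put
$X_n=\max_{J_n}\|\zeta\|^2$. For these $n$, \eqref{small} and \eqref{an} yield
\begin{equation}\label{crit}
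\int_{J_n}\int_\Omega w^2|\zeta|^2\,dx\,dt\le C\kappa X_n+C .
\end{equation}
Now write \eqref{zeta} in the form of Lemma \ref{damp}, with $V=f'(v)$ and
$G=(f'(u)-f'(v))p$. As $v$ is bounded,
\[
|f'(u)-f'(v)|\le C(|w|+w^2)\le\frac\gamma8+Cw^2 .
\]
Also $\|f'(u)-f'(v)\|_{L^3}\le C$ and
$\|A^{-1}p\|_{L^6}\le C\|p\|_{-1}\le C$. Therefore
\[
|(G,2\eta+\gamma A^{-1}p)|
\le\frac\gamma4\|\zeta\|^2+C+C\int_\Omega w^2|\zeta|^2dx .
\]
Lemma \ref{damp} and \eqref{crit} give, for $n_1\le n<\ell$,
\[
X_n\le3e^{-\gamma(n-n_1)/2}\|\zeta(n_1)\|^2+C
+C\kappa\sum_{j=n_1}^ne^{-\gamma(n-j)/2}X_j .
\]
Let $\omega_n=1+e^{-\gamma(n-n_1)/4}\|\zeta(n_1)\|^2$. Since
$\omega_j\le e^{\gamma(n-j)/4}\omega_n$ for $j\le n$, the finite number
$X_*=\max_{n_1\le n<\ell}X_n/\omega_n$ satisfies $X_*\le C+C\kappa X_*$. We
fix $\kappa$ so small that \eqref{small} applies and $C\kappa\le\frac12$. Then
$X_n\le C\omega_n$, with $C$ independent of $y$. Together with \eqref{expo},
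which controls the times $t\le n_1$, this proves the proposition.
\end{proof}

\begin{thm}\label{diss}
Under assumptions \eqref{f1}--\eqref{f3}, the system $(\E_1,S(t))$ is
dissipative. Moreover, there is a non-decreasing function $Q_*$ such that
\begin{equation}\label{unif}
\sup_{t\ge0}\|S(t)\xi_0\|_{\E_1}\le Q_*(\|\xi_0\|_{\E_1}),\qquad
\xi_0\in\cB_0\cap\E_1 .
\end{equation}
\end{thm}

\begin{proof}
Let $\xi_0\in\cB_0\cap\E_1$. By Lemma \ref{count}, $\R^+$ is the union of at
most $m_0$ unit intervals and at most $m_0+1$ quiet intervals of integer or
infinite length. We apply \eqref{dexp} on the former and Proposition \ref{qd}
on the latter. Composing at most $2m_0+1$ non-decreasing bounds, we obtain
\eqref{unif}.

Let $B$ be bounded in $\E_1$. By Lemma \ref{A0} and Theorem \ref{strong},
there are $t_1$ and $r$ such that $S(t_1)B\subset\cB_0$ and
$\|\xi\|_{\E_1}\le r$ for $\xi\in S(t_1)B$. Choose an integer $\ell\ge1$ with
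$Q_0(Q_*(r))e^{-\gamma\ell/8}\le1$. For a solution starting in $S(t_1)B$, at
least one of the intervals $[j\ell,(j+1)\ell]$, $0\le j\le m_0$, is quiet. At
its right endpoint the $\E_1$-norm is at most $R_2+1$, by \eqref{unif} and
Proposition \ref{qd}. Using \eqref{unif} again from that moment, we conclude
that
\[
\|S(t)\xi_0\|_{\E_1}\le Q_*(R_2+1),\qquad
\xi_0\in B,\quad t\ge t_1+(m_0+1)\ell .
\]
The right-hand side does not depend on $B$.
\end{proof}

\section{Quasi-stability}

\begin{thm}\label{quasi}
Under assumptions \eqref{f1}--\eqref{f3}, the system $(\E_1,S(t))$ is
quasi-stable on each bounded positively invariant set $B\subset\E_1$.
\end{thm}

\begin{proof}
Let $u,v$ be solutions starting in $B$. Put $d=z_u-z_v$ and
$\zeta=\partial_td=p+i\eta$. By \eqref{zeq} and \eqref{fL2},
\begin{equation}\label{equiv}
\big|\,\|d\|_2-\|\zeta\|\,\big|\le C_B\|d\|_1,\qquad\|p\|_{-1}\le\|d\|_1 .
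\end{equation}
The function $\zeta$ solves the equation of Lemma \ref{damp} with $V=f'(u)$
and $G=(f'(u)-f'(v))v_t$, and $\Lambda$ depends only on $B$. By Agmon's
inequality and \eqref{equiv},
\[
\|G\|^2\le C_B\|d\|_{L^\infty}^2\le C_B\|d\|_1(\|\zeta\|+\|d\|_1).
\]
So the lemma applies with $l=C_B\|d\|_1^2$. Using \eqref{equiv} again, we
obtain
\begin{equation}\label{qs}
\|d(T)\|_2\le\sqrt3\,e^{-\gamma T/4}\|d(0)\|_2+C_B\max_{[0,T]}\|d\|_1 .
\end{equation}
Fix $T$ with $\sqrt3\,e^{-\gamma T/4}<1$ and set
\[
Z=C([0,T];\cH^2)\cap C^1([0,T];\cH),\qquad
n_Z(z)=C_B\max_{[0,T]}\|z\|_1,\qquad\mathcal T\xi_u(0)=z_u|_{[0,T]} .
\]
The seminorm $n_Z$ is compact by the Arzel\`a--Ascoli theorem, and
$\mathcal T$ is Lipschitz on $B$ by Theorem \ref{strong}. Thus \eqref{qs} is
the inequality required in Definition \ref{defq}.
\end{proof}

\section{Global attractor}

We can now collect the results.

\begin{thm}\label{main}
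Let $\Omega\subset\R^3$ be a bounded smooth domain, let $\gamma>0$ and
$g\in\cH$, and let $f$ satisfy \eqref{f1}--\eqref{f3}. Under either of the
boundary conditions \textup{(D)} and \textup{(N)}, the system $(\E_1,S(t))$
generated by \eqref{eq} has a global attractor $\cA_1$ of finite fractal
dimension in $\E_1$. This attractor coincides with the global attractor
$\cA_0$ of all energy solutions.
\end{thm}

\begin{proof}
By Theorems \ref{strong}, \ref{diss} and \ref{quasi}, the semigroup on $\E_1$
is continuous, dissipative, and quasi-stable on bounded positively invariant
sets. Proposition \ref{abs} gives the first assertion. The set $\cA_1$ is
invariant and bounded in $\E$, so $\cA_1\subset\cA_0$.

For the opposite inclusion it suffices to show that $\cA_0$ is bounded in
$\E_1$. Let $\xi_0\in\cA_0$. The solution $u$ through $\xi_0$ stays in
$\cA_0\subset\cB_0$ for all $t\in\R$. Lemma \ref{count}, applied from
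arbitrary negative integer times, shows that at most $m_0$ of the intervals
$[n,n+1]$, $n\in\mathbb Z$, are not quiet. Hence there is $t_0\le0$ such that
$[s,t_0]$ is quiet for every $s<t_0$. By Lemma \ref{split}, the distance in
$\E$ from $\xi_u(t_0)$ to the ball $\{\|\xi\|_{\E_1}\le R_1\}$ is at most
$e^{-\beta(t_0-s)}$. This ball is closed in $\E$, so letting $s\to-\infty$
gives $\|\xi_u(t_0)\|_{\E_1}\le R_1$. By \eqref{unif},
$\|\xi_0\|_{\E_1}\le Q_*(R_1)$.
\end{proof}

\begin{remark}
Since $\E_1$ is continuously embedded in $\E$, the fractal dimension of
$\cA_0$ in the energy space is finite as well. In terms of the inertial
coefficient $\varepsilon=\gamma^{-2}$, Theorem \ref{main} holds for every
$\varepsilon>0$; we make no claim that the constants are uniform in
$\varepsilon$.
\end{remark}

\end{document}
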